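\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimL}{\dim_{\mathrm L}}
\newcommand{\dimqA}{\dim_{\mathrm{qA}}}
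\newcommand{\dimqL}{\dim_{\mathrm{qL}}}
\newcommand{\dimuB}{\overline{\dim}_{\mathrm B}}
\newcommand{\uh}{\overline{h}}
\newcommand{\lh}{\underline{h}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\proofpart}[2]{\medskip\noindent\textbf{Part #1.} \emph{#2}}

\title{Attainable forms of generalized intermediate dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The generalized intermediate dimensions are defined using covers whose diameters lie in an interval $[\Phi(\delta),\delta]$.
We determine all possible forms of the upper and lower generalized intermediate dimensions, simultaneously for every $\Phi$, of compact sets with given lower and Assouad dimensions.
This extends a theorem of Banaji and Rutar for the functions $\Phi(\delta)=\delta^{1/\theta}$.
We also prove that the compact subsets of a compact metric space attain the same forms as those of $\R^d$ if and only if the space has Hausdorff and quasi-Assouad dimension $d$.
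\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Hausdorff and box dimensions both measure how cheaply a bounded set $F\subset\R^d$ can be covered by small sets.
For the first, the covering sets may have any sizes; for the second, they must all have the same size.
Falconer, Fraser and Kempton \cite{FFK} obtained the \emph{intermediate dimensions} $\dim_\theta F$ by confining the diameters to $[\delta^{1/\theta},\delta]$.
Banaji and Rutar \cite{BR} showed that $h\colon[0,1]\to[0,d]$ has the form $\theta\mapsto\dim_\theta F$ precisely when it is non-decreasing, it is continuous on $(0,1]$, and its upper right Dini derivative satisfies
\begin{equation}\label{e:BR}
    D^+h(\theta)\leq\frac{h(\theta)(d-h(\theta))}{d\theta},\qquad 0<\theta<1.
\end{equation}
Their full theorem describes the possible pairs of upper and lower intermediate dimensions when the lower and Assouad dimensions are given.

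The intervals $[\delta^{1/\theta},\delta]$ can be too short to detect the Hausdorff dimension, in which case $\dim_\theta F$ jumps at $\theta=0$.
For this reason Banaji \cite{Ban} introduced the \emph{generalized intermediate dimensions} $\dim^\Phi F$, for which the diameters lie in $[\Phi(\delta),\delta]$.
He proved that for compact sets they fill the whole gap between the Hausdorff and box dimensions, and he bounded the effect of a change in $\Phi$.
Projection theorems for these dimensions appear in \cite{Fen,DA}.

Several classification theorems have followed \cite{BR}.
They concern Assouad spectra \cite{Rut}, two-scale branching functions \cite{OR}, the packing spectrum \cite{Liu}, and upper intermediate dimensions of complementary sets \cite{Ang}.
To our knowledge, no classification has been given for the generalized intermediate dimensions.
We give one here which treats all functions $\Phi$ at once.
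Its simplest consequence is the following criterion.

\begin{itheorem}\label{it:simple}
Let $(\Phi_\theta)_{\theta\in I}$ be non-decreasing functions with $0<\Phi_\theta(\delta)\leq\delta$.
Assume either that $I$ is countable, or that $I$ is an interval and $\Phi_\theta\leq\Phi_{\theta'}$ for $\theta<\theta'$.
Let $h\colon I\to[0,d]$.
There is a non-empty bounded set $F\subset\R^d$ with $\dim^{\Phi_\theta}F=h(\theta)$ for all $\theta\in I$ if and only if, whenever $h(\theta)<\sigma<s<h(\theta')$,
\begin{equation}\label{e:simple}
    \Phi_\theta\bigl(\delta^{1/(d-\sigma)}\bigr)^{\sigma}\leq\Phi_{\theta'}\bigl(\delta^{1/(d-s)}\bigr)^{s}\qquad\text{for all sufficiently small }\delta.
\end{equation}
\end{itheorem}

The amount of regularity which \eqref{e:simple} forces on $h$ depends on the family.
Here are two examples with $I=(0,1]$; see Corollaries~\ref{c:regular} and~\ref{c:free}.
\begin{enumerate}
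    \item Let $\Phi_\theta(2^{-u})=2^{-u^\rho/\theta}$, where $\rho\geq1$.
    The attainable functions are the continuous non-decreasing solutions of
    \[
        D^+h(\theta)\leq\frac{h(\theta)(d-h(\theta))}{(d+(\rho-1)h(\theta))\,\theta}.
    \]
    The case $\rho=1$ is \eqref{e:BR}.
    \item Let $\Phi_\theta(2^{-u})=2^{-u^{1/\theta}}$.
    Every non-decreasing function is attainable, even one with a dense set of jumps.
\end{enumerate}

Our arguments use no Euclidean structure, and this allows a second extension of \cite{BR}.
All forms which occur in $\R^d$ occur inside \emph{every} compact metric space of Hausdorff and packing dimension $d$.
Moreover, no further forms occur in a compact metric space if and only if its quasi-Assouad dimension is at most $d$.

\subsection{Notation}
Metric spaces are non-empty, $B(x,r)$ is a closed ball, and $|U|$ is the diameter of $U$.
Logarithms are to base $2$, and we describe scales by their exponents: $N(A,t)$ is the least number of sets of diameter at most $2^{-t}$ which cover $A$.
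Borel measures are evaluated on arbitrary sets as outer measures.
A statement about a real variable holds \emph{eventually} if it holds for all large values, and \emph{frequently} if it holds for arbitrarily large values.

\subsection{Statement and summary of main results}
We replace $\Phi$ by the function $\varphi$ given by $\Phi(2^{-u})=2^{-\varphi(u)}$.

\begin{definition}
A \emph{window function} is either a non-decreasing function $\varphi$ with $u\leq\varphi(u)<\infty$, or the function $\varphi\equiv\infty$.
Its domain is $(0,\infty)$, but only large $u$ will matter.
For a compact metric space $F$, $s\in\R$, $0<u<\infty$ and $u\leq v\leq\infty$, let
\[
    \cC^s_F(u,v)=\inf\sum_i2^{-st_i},
\]
where the infimum is over finite covers $\{U_i\}$ of $F$ and real numbers $t_i\in[u,v]$ with $|U_i|\leq2^{-t_i}$.
We call the sum the \emph{$s$-cost} of the cover.
The \emph{upper} and \emph{lower generalized intermediate dimensions} are
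\begin{align*}
    \udim^\varphi F&=\inf\Bigl\{s\geq0:\limsup_{u\to\infty}\cC^s_F(u,\varphi(u))=0\Bigr\},\\
    \ldim^\varphi F&=\inf\Bigl\{s\geq0:\liminf_{u\to\infty}\cC^s_F(u,\varphi(u))=0\Bigr\}.
\end{align*}
When they agree, we write $\dim^\varphi F$ or $\dim^\Phi F$.
\end{definition}

In $\R^d$ one can enlarge $U_i$ until $|U_i|=2^{-t_i}$, so these are the dimensions of \cite{Ban}.
For finite $\varphi$ they take the same values on a bounded subset of $\R^d$ and on its closure.
The choice $\varphi(u)=u/\theta$ gives $\udim_\theta$ and $\ldim_\theta$, which are the box dimensions when $\theta=1$.
By compactness, $\varphi\equiv\infty$ gives the Hausdorff dimension.
The quantity $\cC_F^s(u,v)$ does not decrease when $s$ decreases or $[u,v]$ shrinks, and
\begin{equation}\label{e:shift}
    \cC_F^{s+\epsilon}(u,v)\leq2^{-\epsilon u}\cC_F^s(u,v)\qquad(\epsilon>0).
\end{equation}

\begin{definition}
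Consider the following inequalities, required for all $x\in F$ and $0\leq r\leq t$:
\begin{align}
    N(F\cap B(x,2^{-r}),t)&\leq C\,2^{\alpha(t-r)+\epsilon t},\label{e:A}\\
    N(F\cap B(x,2^{-r}),t)&\geq C^{-1}2^{\lambda(t-r)-\epsilon t}.\label{e:L}
\end{align}
The \emph{Assouad dimension} $\dimA F$ is the infimum of those $\alpha$ for which \eqref{e:A} holds with $\epsilon=0$ and some $C$.
The \emph{quasi-Assouad dimension} $\dimqA F$ is the infimum of those $\alpha$ for which, for each $\epsilon>0$, it holds with some $C$.
The \emph{lower dimension} $\dimL F$ and the \emph{quasi-lower dimension} $\dimqL F$ are the corresponding suprema of $\lambda$ in \eqref{e:L}.
\end{definition}

These are equivalent to the usual definitions \cite{LX,CDW,Fra}.
If $\dimqA F\leq\alpha$, then \eqref{e:A} holds with $\alpha$ itself for each $\epsilon>0$, and similarly for \eqref{e:L}.
The \emph{packing dimension} $\dimP F$ is the infimum of $\sup_i\dimuB F_i$ over countable covers of $F$ by closed sets $F_i$.
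For compact $F$,
\begin{equation}\label{e:chain}
    \dimL F\leq\dimqL F\leq\dimH F\leq\dimP F\leq\dimuB F\leq\dimqA F\leq\dimA F
\end{equation}
(the second inequality also follows from Lemma~\ref{l:moran} below).
All generalized intermediate dimensions lie between $\dimH F$ and $\dimuB F$.
There is thus nothing to classify when $\dimL F=\dimA F$, and \emph{from now on we fix $0\leq\lambda<\alpha<\infty$}.

\begin{definition}\label{d:G}
Let $\cG(\lambda,\alpha)$ be the set of families $G=(G_s)_{\lambda<s<\alpha}$ of functions $G_s\colon(0,\infty)\to[0,\infty]$ such that $G_s(w)$ is non-decreasing in $w$ and non-increasing in $s$.
For a window function $\varphi$ and $\lambda<s<\alpha$, put
\[
    \varphi^{[s]}(w)=(s-\lambda)\,\varphi\Bigl(\frac{w}{\alpha-s}\Bigr).
\]
For $G\in\cG(\lambda,\alpha)$, put
\begin{align*}
    \overline{D}_G(\varphi)&=\sup\bigl\{s\in(\lambda,\alpha):\varphi^{[s]}\leq G_s\text{ frequently}\bigr\},\\
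    \underline{D}_G(\varphi)&=\sup\bigl\{s\in(\lambda,\alpha):\varphi^{[s]}\leq G_s\text{ eventually}\bigr\},
\end{align*}
where an empty supremum equals $\lambda$.
We call $G$ a \emph{threshold} for $F$ if $\udim^\varphi F=\overline{D}_G(\varphi)$ and $\ldim^\varphi F=\underline{D}_G(\varphi)$ for every window function $\varphi$.
\end{definition}

Since $\varphi^{[s]}$ is non-decreasing in $s$, both sets above are initial segments of $(\lambda,\alpha)$.
As an illustration, if $(\lambda,\alpha)=(0,1)$ and $G_s(w)=w/p$, then $\varphi(u)=u/\theta$ receives the value $\theta/(p+\theta)$.
This is the intermediate dimension of $\{n^{-p}:n\in\N\}$ computed in \cite{FFK}.

Our main theorem says that $\cG(\lambda,\alpha)$ parametrizes the attainable forms.

\begin{itheorem}\label{it:main}
Every compact metric space $F$ with $\lambda\leq\dimqL F$ and $\dimqA F\leq\alpha$ has a threshold in $\cG(\lambda,\alpha)$.

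Conversely, let $X$ be a compact metric space with $\dimL X=\dimA X\geq\alpha$, for instance $[0,1]^d$ with $d\geq\alpha$.
Then every $G\in\cG(\lambda,\alpha)$ is a threshold for a compact perfect set $F\subset X$ with $\dimL F=\lambda$ and $\dimA F=\alpha$.
\end{itheorem}

The two halves are Theorem~\ref{t:necessary} and Corollary~\ref{c:converse}.
For many families of window functions one can eliminate $G$ and state the constraints directly.
Call $(\varphi_i)_{i\in I}$ \emph{monotone} if $I$ is an interval and $\varphi_i\geq\varphi_j$ eventually whenever $i<j$.

\begin{itheorem}\label{it:family}
Let $(\varphi_i)_{i\in I}$ be a countable or monotone family of window functions.
Let $\lh,\uh\colon I\to[\lambda,\alpha]$ satisfy $\lh\leq\uh$, with equality at any $i$ for which $\varphi_i\equiv\infty$.
There is $G\in\cG(\lambda,\alpha)$ with $\underline{D}_G(\varphi_i)=\lh(i)$ and $\overline{D}_G(\varphi_i)=\uh(i)$ for all $i$ if and only if the following hold, for all choices of indices and exponents and all $m\geq1$.
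\begin{enumerate}
    \item\label{i:mixed} If $\uh(j)<\sigma\leq s<\lh(i)$, then $\varphi_i^{[s]}<\varphi_j^{[\sigma]}$ eventually.
    \item\label{i:upper} If $\uh(j_k)<\sigma_k\leq s<\uh(i)$ for $1\leq k\leq m$, then $\varphi_i^{[s]}<\min_k\varphi_{j_k}^{[\sigma_k]}$ frequently.
    \item\label{i:lower} If $\lh(i)<s\leq\sigma_k<\lh(j_k)$ for $1\leq k\leq m$, then $\varphi_i^{[s]}>\max_k\varphi_{j_k}^{[\sigma_k]}$ frequently.
\end{enumerate}
Consequently, when $\alpha\leq d$, these conditions characterize the pairs $\lh(i)=\ldim^{\varphi_i}F$, $\uh(i)=\udim^{\varphi_i}F$ arising from compact sets $F\subset\R^d$ with $\dimL F=\lambda$ and $\dimA F=\alpha$.
\end{itheorem}

For the family $\varphi_\theta(u)=u/\theta$, this is the classification in \cite[Theorem~B]{BR}; see Corollary~\ref{c:regular}.
With $m=1$, conditions \ref{i:upper} and \ref{i:lower} are bounds of the kind proved in \cite[Theorem~3.5]{Ban}.
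Some restriction on the family is needed: Proposition~\ref{p:gap} gives values which can be attained on every countable subfamily but not on the whole family.

Our last result identifies the ambient spaces in which the classification holds.

\begin{itheorem}\label{it:ambient}
Let $X$ be a compact metric space.
\begin{enumerate}
    \item Every non-empty compact subset of $X$ has a threshold in $\cG(0,\alpha)$ if and only if $\dimqA X\leq\alpha$.
    \item Every $G\in\cG(0,\alpha)$ is a threshold for a compact subset of $X$ if and only if $X$ has a compact subset $Y$ with $\dimH Y=\dimP Y=\alpha$.
\end{enumerate}
Thus both properties hold if and only if $\dimH X=\dimqA X=\alpha$.
\end{itheorem}

The proofs rest on a change of coordinates.
To an interval $[u,v]$ and an exponent $s$ we attach the three numbers $s$, $(\alpha-s)u$ and $(s-\lambda)v$.
In Proposition~\ref{p:compare} we adapt the covering argument of \cite{Ban,BR} to two arbitrary intervals.
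It shows that the cost is essentially monotone in each of these numbers, and a threshold can then be read off from the intervals whose cost is at least $1$.
Critical intervals of this sort also underlie the interpolation theorem in \cite{Ban}.

For the converse we use Moran sets whose covering numbers at scale $2^{-t}$ have logarithm roughly $\min\{\alpha t-w,\,st,\,\lambda t+G_s(w)\}$, once this is positive.
Such a set has large $s$-cost on the interval described by $w$ and $G_s(w)$.
The monotonicity of $G$ ensures that it is not too large on any other interval.
We let a sequence of these sets accumulate at a point, and then attach small $\lambda$-dimensional sets to correct the lower dimension.
Moran sets are also the building blocks in \cite{FHH,BR,Rut}, and the encoding of covering numbers by Lipschitz functions is in the spirit of \cite{OR}.

\section{Generalized intermediate dimensions and general bounds}
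\subsection{Some elementary results on Cantor subsets}
Let $\Sigma_m$ be the set of sequences $\omega=(\omega_1,\omega_2,\ldots)\in\{0,1\}^{\N}$ which vanish in the first $m$ places, and write $\mathbf0$ for the zero sequence.
For $\omega\neq\omega'$, let $n(\omega,\omega')$ be the first place at which they differ.
The first two lemmas are standard; compare \cite{MS} for Ahlfors regular spaces.

\begin{lemma}\label{l:tree}
Let $Y$ be a compact metric space.
Suppose that integers $0\leq n_0<n_1<\cdots$ and numbers $t_k\geq0$ satisfy $t_{k+1}\geq t_k+4$ and
\begin{equation}\label{e:tree}
    N\bigl(B(y,2^{-t_k-2}),t_{k+1}-2\bigr)\geq2^{n_{k+1}-n_k}\qquad(y\in Y,\ k\geq0).
\end{equation}
Then for each $x\in Y$ there is $\iota\colon\Sigma_{n_0}\to Y$ with $\iota(\mathbf0)=x$ and
\[
    2^{-t_{k+1}}\leq\dist(\iota\omega,\iota\omega')\leq2^{-t_k}\qquad\text{whenever }n_k<n(\omega,\omega')\leq n_{k+1}.
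\]
\end{lemma}
\begin{proof}
Assign $x$ to the zero word of length $n_0$.
Suppose that $y$ has been assigned to a word of length $n_k$.
Take a maximal subset of $B(y,2^{-t_k-2})$ which contains $y$ and has mutual distances greater than $2^{1-t_{k+1}}$.
By \eqref{e:tree} it has at least $2^{n_{k+1}-n_k}$ points.
Assign distinct points of this set to the extensions of length $n_{k+1}$, giving $y$ to the extension by zeros.

Let $\iota\omega$ be the limit of the points assigned to the prefixes of $\omega$.
It lies within $\sum_{i\geq k}2^{-t_i-2}\leq2^{-t_k-1}$ of the point assigned to the prefix of length $n_k$.
Both bounds now follow from the triangle inequality.
\end{proof}

\begin{lemma}\label{l:regular}
Let $Y$ be a compact metric space and $0<\beta<\dimL Y$.
There is $C$ such that, for all $x\in Y$ and $r\geq0$, some map $\iota\colon\Sigma_0\to B(x,2^{-r})$ satisfies
\[
    C^{-1}2^{-r-n(\omega,\omega')/\beta}\leq\dist(\iota\omega,\iota\omega')\leq C\,2^{-r-n(\omega,\omega')/\beta}\qquad(\omega\neq\omega').
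\]
In particular, its image is a compact set with lower and Assouad dimension $\beta$.
\end{lemma}
\begin{proof}
Take $n_k=kL$ and $t_k=r+kL/\beta$, and fix $\beta'\in(\beta,\dimL Y)$.
The left side of \eqref{e:tree} is at least a constant multiple of $2^{\beta'L/\beta}$.
Hence Lemma~\ref{l:tree} applies for a large integer $L$ which does not depend on $x$ or $r$.
\end{proof}

The next lemma provides the Moran sets used in both halves of Theorem~\ref{it:main}.
Note that its covering bound has no error term.

\begin{lemma}\label{l:moran}
For all $\beta,\eta>0$ there is $\epsilon\in(0,\beta)$ with the following property.
Let $Y$ be a compact metric space satisfying \eqref{e:L} with exponent $\beta$ in place of $\lambda$, with this $\epsilon$, and with some $C$.
Then there is $a\geq0$ such that, for each $x\in Y$ and each non-decreasing $\beta$-Lipschitz function $f$ on $[0,\infty)$ which vanishes on $[0,a]$, there are a compact set $E\subset Y$ containing $x$ and a probability measure $\nu$ on $E$ with
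\begin{equation}\label{e:moran}
    N(E,t)\leq2^{f(t)}\qquad\text{and}\qquad\nu(U)\leq4\cdot2^{-f(t)+\eta t}
\end{equation}
whenever $t\geq0$ and $|U|\leq2^{-t}$.
\end{lemma}
\begin{proof}
Choose $\kappa>0$ with $\beta/(1+\kappa)^2\geq\beta-\eta$, and let $\epsilon=\beta\kappa^2/(2(1+\kappa)^2)$.
Starting from a large integer $n_0$, put $n_{k+1}=\lfloor(1+\kappa)n_k\rfloor$ and $t_k=(1+\kappa)n_k/\beta$.
The logarithm of the left side of \eqref{e:tree} is at least
\[
    \beta(t_{k+1}-t_k)-\epsilon t_{k+1}-O(1)\geq(n_{k+1}-n_k)+\tfrac12\kappa^2n_k-O(1).
\]
Thus Lemma~\ref{l:tree} applies if $n_0$ is large enough.
It gives $\iota\colon\Sigma_{n_0}\to Y$ with $\iota(\mathbf0)=x$ and
\[
    2^{-(1+\kappa)^2n(\omega,\omega')/\beta}\leq\dist(\iota\omega,\iota\omega')\leq2^{-n(\omega,\omega')/\beta}.
\]

Set $a=n_0/\beta$.
Given $f$, let $P$ be the set of $n\geq1$ with $\lfloor f(n/\beta)\rfloor>\lfloor f((n-1)/\beta)\rfloor$.
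The Lipschitz condition gives $\#(P\cap[1,n])=\lfloor f(n/\beta)\rfloor$, and $P$ misses $[1,n_0]$.
Let $E$ be the image under $\iota$ of the sequences supported in $P$, and let $\nu$ be the image of the uniform product measure on these sequences.

Cylinders of length $\lfloor\beta t\rfloor$ have images of diameter at most $2^{-t}$, which proves the first bound.
If $|U|\leq2^{-t}$, then distinct sequences mapped into $U$ satisfy $n(\omega,\omega')\geq(\beta-\eta)t$.
They therefore share a prefix of length $\ell=\max\{0,\lceil(\beta-\eta)t\rceil-1\}$.
So $\nu(U)\leq2^{-\lfloor f(\ell/\beta)\rfloor}$, and the second bound follows from $f(\ell/\beta)\geq f(t)-\eta t-1$.
\end{proof}

\subsection{Bounding the cost of a cover}
We now compare the costs on two intervals.
Following \cite{Ban,BR}, we subdivide the covering sets which are too large and merge those which are too small.
It will matter that the estimate is uniform in the exponents and in the lengths of the intervals.

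\begin{proposition}\label{p:compare}
Let $F$ be a compact metric space with $\lambda\leq\dimqL F$ and $\dimqA F\leq\alpha$.
For each $\epsilon>0$ there is $u_\epsilon>0$ with the following property.
Let $\lambda<s\leq s'<\alpha$, $0<u\leq v<\infty$ and $u_\epsilon\leq u'\leq v'<\infty$ satisfy
\begin{equation}\label{e:order}
    (\alpha-s')u'\leq(\alpha-s)u\qquad\text{and}\qquad(s-\lambda)v\leq(s'-\lambda)v'+1.
\end{equation}
Then $\cC_F^{s'+\epsilon}(u',v')\leq\cC_F^{s-\epsilon}(u,v)$.
\end{proposition}
\begin{proof}
By \eqref{e:A} and compactness, there is $C$ such that
\begin{equation}\label{e:split}
    N(V,t)\leq C\,2^{\alpha(t-r)+\epsilon t/2}\qquad\text{if }V\subset F,\ |V|\leq6\cdot2^{-r},\ 0\leq r\leq t.
\end{equation}
Also, if $v'$ is large, each ball $B(z,2^{-v'})$ in $F$ carries a probability measure $\nu_z$ with
\begin{equation}\label{e:merge}
    \nu_z(U)\leq4\cdot2^{-\lambda(t-v')+\epsilon t}\qquad\text{if }|U|\leq2^{-t},\ t\geq v'.
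\end{equation}
For $\lambda=0$ a point mass will do.
For $\lambda>0$, use Lemma~\ref{l:moran} with $\beta=\lambda$, $\eta=\epsilon$ and $f(t)=\lambda\max\{0,t-v'\}$.

Let $\{U_i\}$ be a finite cover of $F$ with $|U_i|\leq2^{-t_i}$ and $t_i\in[u,v]$.
Put $I_1=\{i:t_i\leq v'\}$ and $I_2=\{i:t_i>v'\}$.

For $i\in I_1$, let $V_i$ be the closed $2^{-v'}$-neighbourhood of $U_i$, and let $t_i'=\max\{t_i,u'\}\in[u',v']$.
We claim that
\[
    \alpha(t_i'-t_i)-s't_i'\leq-st_i.
\]
If $t_i'=t_i$, this holds because $s\leq s'$.
If $t_i'=u'$, it holds because $(\alpha-s')u'\leq(\alpha-s)t_i$ by \eqref{e:order}.
Since $|V_i|\leq3\cdot2^{-t_i}$, \eqref{e:split} gives a cover of $V_i$ at scale $2^{-t_i'}$ whose $(s'+\epsilon)$-cost is at most $C2^{-\epsilon u'/2}2^{-st_i}$.

Next, let $\{z_1,\ldots,z_K\}$ be a maximal subset of $F\setminus\bigcup_{i\in I_1}V_i$ with mutual distances greater than $3\cdot2^{-v'}$.
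The balls $B(z_k,2^{-v'})$ are covered by the sets $U_i$ with $i\in I_2$, and each such set meets at most one of them.
By \eqref{e:merge} and \eqref{e:order},
\[
    K\leq4\sum_{i\in I_2}2^{\lambda v'+(s-\lambda)t_i}\,2^{-(s-\epsilon)t_i}\leq8\cdot2^{s'v'}\sum_{i\in I_2}2^{-(s-\epsilon)t_i}.
\]
The balls $B(z_k,3\cdot2^{-v'})$ cover $F\setminus\bigcup_{i\in I_1}V_i$.
By \eqref{e:split}, each is covered by at most $C2^{\epsilon v'/2}$ sets of diameter at most $2^{-v'}$.
Altogether,
\[
    \cC_F^{s'+\epsilon}(u',v')\leq8C\,2^{-\epsilon u'/2}\sum_i2^{-(s-\epsilon)t_i},
\]
and the factor before the sum is at most $1$ when $u'$ is large.
\end{proof}

\subsection{Existence of thresholds}
We will recognize thresholds by the following test.

\begin{lemma}\label{l:test}
Let $F$ be a compact metric space with $\lambda\leq\dimH F$ and $\dimuB F\leq\alpha$, and let $G\in\cG(\lambda,\alpha)$.
Suppose that for every rational $s\in(\lambda,\alpha)$ and every $\eta>0$, the following hold for all sufficiently large $u$ and all $v\in[u,\infty]$, where $w=(\alpha-s)u$:
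\begin{align}
    (s-\lambda)v\leq G_s(w)\quad&\Longrightarrow\quad\cC_F^{s-\eta}(u,v)\geq1,\label{e:test-low}\\
    (s-\lambda)v>G_s(w)\quad&\Longrightarrow\quad\cC_F^{s+\eta}(u,v)\leq1.\label{e:test-up}
\end{align}
Then $G$ is a threshold for $F$.
\end{lemma}
\begin{proof}
Take $v=\varphi(u)$, so that $(s-\lambda)v=\varphi^{[s]}(w)$.
If $s<\overline{D}_G(\varphi)$, then \eqref{e:test-low} applies frequently, so $\udim^\varphi F\geq s-\eta$.
If $s>\overline{D}_G(\varphi)$, then \eqref{e:test-up} applies eventually, so $\udim^\varphi F\leq s+\eta$ by \eqref{e:shift}.
Both $\udim^\varphi F$ and $\overline{D}_G(\varphi)$ lie in $[\lambda,\alpha]$, so they are equal.
For $\ldim^\varphi F$, exchange the words ``frequently'' and ``eventually''.
\end{proof}

\begin{theorem}\label{t:necessary}
Every compact metric space $F$ with $\lambda\leq\dimqL F$ and $\dimqA F\leq\alpha$ has a threshold in $\cG(\lambda,\alpha)$.
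\end{theorem}
\begin{proof}
Choose a positive non-increasing function $\epsilon(u)$ on some interval $[u_*,\infty)$ which tends to $0$ so slowly that $u\geq u_{\epsilon(u)}$, in the notation of Proposition~\ref{p:compare}.
Call a triple $(u',v',s')$ \emph{costly} if
\[
    u_*\leq u'\leq v'<\infty,\qquad\lambda<s'<\alpha,\qquad\cC_F^{s'+\epsilon(u')}(u',v')\geq1.
\]
A costly triple stays costly when $u'$ is increased to any value not exceeding $v'$.
Define
\[
    G_s(w)=\sup\bigl\{(s'-\lambda)v':(u',v',s')\text{ is costly},\ s'\geq s,\ (\alpha-s')u'\leq w\bigr\},
\]
with value $0$ if there is no such triple.
Then $G\in\cG(\lambda,\alpha)$.
By \eqref{e:chain}, it remains to check the two implications in Lemma~\ref{l:test}.
Fix $s$ and $\eta$, let $u$ be large, and put $w=(\alpha-s)u$.

Suppose that $\cC_F^{s+\eta}(u,v)>1$.
Since $\epsilon(u)\leq\eta$, the triple $(u,v',s)$ is costly for every finite $v'\in[u,v]$.
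Hence $G_s(w)\geq(s-\lambda)v$, which proves \eqref{e:test-up}.

Now suppose that $(s-\lambda)v\leq G_s(w)$.
Our covers are finite, so in proving \eqref{e:test-low} we may assume that $v<\infty$.
There is then a costly triple $(u',v',s')$ with $s'\geq s$ which satisfies \eqref{e:order}.
Replace $u'$ by $\max\{u',\min\{u,v'\}\}$.
The triple is still costly, and \eqref{e:order} still holds because $(\alpha-s')u\leq w$.
Moreover, $v'\geq((s-\lambda)u-1)/\alpha$.
So if $u$ is large in terms of $s$ and $\eta$, then $\epsilon(u')\leq\eta$, and Proposition~\ref{p:compare} gives
\[
    \cC_F^{s-\eta}(u,v)\geq\cC_F^{s-\epsilon(u')}(u,v)\geq\cC_F^{s'+\epsilon(u')}(u',v')\geq1.\qedhere
\]
\end{proof}

\section{Constructions with Moran sets}
In \S\ref{ss:subsets} we find subsets of the ambient space to which Lemma~\ref{l:moran} applies.
In \S\ref{ss:threshold} we assemble the resulting Moran sets and finish the proof of Theorem~\ref{it:main}.
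Theorems~\ref{it:simple} and~\ref{it:family} are proved in \S\ref{ss:family}, and Theorem~\ref{it:ambient} in \S\ref{ss:ambient}.

\subsection{Constructing nearly regular subsets}\label{ss:subsets}
We use Frostman's lemma in the form due to Howroyd \cite{How} (see also \cite[Theorem~8.17]{Mat}).
It implies that if $X$ is a compact metric space and $0<s<\dimH X$, then there are a non-zero finite Borel measure $\mu$ on $X$ and a constant $C$ such that $\mu(U)\leq C|U|^s$ for all $U\subset X$.

\begin{lemma}\label{l:prune}
Let $X$ be a compact metric space with $\dimH X=\dimP X=\beta<\infty$, and let $0<\epsilon<\beta$.
Then some non-empty compact $Y\subset X$ satisfies \eqref{e:L} with exponent $\beta$, this $\epsilon$, and some $C$.
\end{lemma}
\begin{proof}
Take $\mu$ as above with $s=\beta-\epsilon/2$.
Since $\dimP X=\beta$, there is a closed set $Y_0$ with $\mu(Y_0)>0$ and $\dimuB Y_0<\beta+\epsilon/2$.
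For each integer $k\geq0$, cover $Y_0$ by $N(Y_0,k+1)$ open sets $Q$ of diameter at most $2^{-k}$, and give each of them the weight $m_Q=c\,2^{-(\beta+\epsilon/2)k}$.
The weights are summable over all levels, and we choose $c>0$ so that their sum is less than $\mu(Y_0)$.

Obtain $Y_{i+1}$ from $Y_i$ by deleting every $Q$ with $\mu(Q\cap Y_i)<m_Q$, and let $Y=\bigcap_iY_i$.
Each $Q$ removes mass at most once, and then removes less than $m_Q$.
So $Y$ is compact and $\mu(Y)>0$.
If $\mu(Q\cap Y)<m_Q$, then $\mu(Q\cap Y_i)<m_Q$ for some $i$, and hence $Q\cap Y=\varnothing$.

Given $y\in Y$ and $r\geq0$, consider a set $Q\ni y$ of level $\lceil r\rceil$.
It shows that $\mu(Y\cap B(y,2^{-r}))\geq c\,2^{-(\beta+\epsilon/2)(r+1)}$.
Therefore, for $t\geq r$ and some constant $c'>0$,
\[
    N(Y\cap B(y,2^{-r}),t)\geq c'\,2^{(\beta-\epsilon/2)t-(\beta+\epsilon/2)r}\geq c'\,2^{\beta(t-r)-\epsilon t}.\qedhere
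\]
\end{proof}

\subsection{Prescribing the threshold}\label{ss:threshold}

\begin{theorem}\label{t:construct}
Let $X$ be a compact metric space with $\alpha\leq\dimH X=\dimP X<\infty$, and let $G\in\cG(\lambda,\alpha)$.
Then $G$ is a threshold for a compact set $F\subset X$ with $\dimA F\geq\alpha$.
If $\dimL X>\lambda$, then $F$ can also be chosen to be perfect with $\dimL F=\lambda$.
\end{theorem}
\begin{proof}
Write $\beta=\dimH X$.

\proofpart{1}{Construction of the Moran sets $E_n$.}
By compactness, there is $x_0\in X$ all of whose neighbourhoods have Hausdorff dimension $\beta$.
For each $j\geq1$, Lemma~\ref{l:prune} gives a set $Y_j\subset B(x_0,2^{-j})$ to which Lemma~\ref{l:moran} applies with $\eta=1/j$.
Let $a_j$ be the resulting constant $a$, and fix $x_j\in Y_j$.
For large $n$, let $j(n)$ be the largest $j\leq n$ with $a_j\leq n$.
Then $j(n)$ is non-decreasing and tends to infinity.
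Fix $y\in X\setminus\{x_0\}$, and consider only integers $n\geq n_*$, where $n_*$ is so large that $y\notin B(x_0,2^{-j(n_*)})$.
Put
\[
    \eta_n=1/j(n),\qquad b_n=n\sqrt{\eta_n}.
\]
Thus $\eta_n\to0$, $b_n\to\infty$, $b_n=o(n)$ and $\eta_nn=o(b_n)$.

List the rationals in $(\lambda,\alpha)$ as $q_0,q_1,\ldots$, and put $s_n=q_i$ when $2^i$ is the largest power of $2$ dividing $n$.
Each of these rationals then occurs in $(s_n)$ with bounded gaps.
Define $f_n=0$ on $[0,n]$ and
\begin{equation}\label{e:fn}
    f_n(t)=\min\bigl\{\alpha(t-n),\ s_nt,\ \lambda t+G_{s_n}(\alpha n)+b_n\bigr\}\qquad(t\geq n).
\end{equation}
This function is continuous, and its slopes on $[n,\infty)$ lie in $[\lambda,\alpha]$.
Apply Lemma~\ref{l:moran} to $f_n$ and the point $x_{j(n)}\in Y_{j(n)}$.
We obtain a compact set $E_n$ and a measure $\nu_n$ satisfying \eqref{e:moran} with $f_n$ and $\eta_n$.
In particular,
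\[
    x_{j(n)}\in E_n\subset B(x_0,2^{-j(n)})\qquad\text{and}\qquad|E_n|\leq2^{-n}.
\]
Hence $E=\{x_0,y\}\cup\bigcup_nE_n$ is compact, and $y$ is an isolated point of $E$.
The set $T_u=\{x_0,y\}\cup\bigcup_{n>2u}E_n$ is covered by $\{y\}$ and the balls $B(x_j,2^{-2u})$ with $0\leq j\leq2u$.
Thus
\begin{equation}\label{e:tail}
    N(T_u,2u-1)\leq2u+2.
\end{equation}

\proofpart{2}{Construction of $F$.}
Suppose first that $\dimL X>\lambda$.
Then for $z\in X$ and integers $k\geq0$ there are compact perfect sets $K(z,k)\subset B(z,2^{-k})$ such that
\begin{equation}\label{e:K}
\begin{aligned}
    N(K(z,k),t)&\leq C(t+1)2^{\lambda(t-k)},\\
    N(K(z,k)\cap B(x,2^{-r}),t)&\geq C^{-1}2^{\lambda(t-r)}
\end{aligned}
\end{equation}
for all $x\in K(z,k)$ and $k\leq r\leq t$, with $C$ independent of $z$ and $k$.
If $\lambda>0$, take the image of the map in Lemma~\ref{l:regular} with exponent $\lambda$.
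If $\lambda=0$, use that lemma with any exponent in $(0,\dimL X)$, and take the image of the sequences supported on the powers of $2$.
In both cases \eqref{e:K} follows by counting cylinders.

Let $Z_k$ be a maximal subset of $E$ with mutual distances greater than $2^{-k}$.
For $A\subset E$, define
\[
    A^+=A\cup\bigcup_{k\geq0}\ \bigcup_{z\in Z_k\cap A}K(z,k).
\]
If $\dimL X\leq\lambda$, simply define $A^+=A$.
In either case let $F=E^+$.
This set is compact, since each $Z_k$ is finite and the sets added at level $k$ lie within $2^{-k}$ of $E$.

We have $\#(Z_k\cap A)\leq N(A,k)$, and the sets added to $A$ at levels $k>t+2$ lie within $2^{-t-2}$ of $A$.
Therefore
\[
    N(A^+,t)\leq N(A,t+2)+C(t+3)\sum_{0\leq k\leq t+2}N(A,k)\,2^{\lambda(t+2-k)}.
\]
The slopes of $f_n$ give $f_n(k)+\lambda(t+2-k)\leq\max\{f_n(t),\lambda t\}+2\alpha$ for $0\leq k\leq t+2$.
Using \eqref{e:moran} and \eqref{e:tail}, we find a constant $C'$ such that, for all $n$ and all $t,u\geq3$,
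\begin{equation}\label{e:counts}
    N(E_n^+,t)\leq C't^2\,2^{\max\{f_n(t),\lambda t\}}\qquad\text{and}\qquad N(T_u^+,u)\leq C'u^3\,2^{\lambda u}.
\end{equation}
Note also that $F=T_u^+\cup\bigcup_{n\leq2u}E_n^+$.

\proofpart{3}{Proof that $G$ is a threshold for $F$.}
Since $f_n(t)\leq\alpha t$, \eqref{e:counts} gives $\dimuB F\leq\alpha$.
Since $f_n(t)\geq\lambda(t-n)$, the mass distribution principle gives $\dimH E_n\geq\lambda-\eta_n$, so $\dimH F\geq\lambda$.
We now verify the implications in Lemma~\ref{l:test}.
Fix a rational $s\in(\lambda,\alpha)$ and $\eta>0$.
Let $u$ be large, $v\in[u,\infty]$, and $w=(\alpha-s)u$.

Suppose that $(s-\lambda)v\leq G_s(w)$.
Choose $n$ with $s_n=s$ and $w\leq\alpha n\leq w+C_s$, where $C_s$ does not depend on $u$.
For real $t\in[u,v]$,
\[
    \alpha(t-n)\geq st-C_s\qquad\text{and}\qquad\lambda t+G_s(\alpha n)\geq st,
\]
so $f_n(t)\geq st-C_s$.
Let $\{U_i\}$ cover $F$, with $|U_i|\leq2^{-t_i}$ and $t_i\in[u,v]$.
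If $u$ is so large that $\eta_n\leq\eta/2$, then
\[
    1\leq\sum_i\nu_n(U_i)\leq2^{2+C_s-\eta u/2}\sum_i2^{-(s-\eta)t_i}.
\]
This proves \eqref{e:test-low}.

Suppose instead that $(s-\lambda)v>G_s(w)$.
We claim that for every $n$ there is a real $\tau_n\in[u,v]$ with $f_n(\tau_n)\leq s\tau_n+b_n$.
There is one case for each term of \eqref{e:fn}.
\begin{itemize}
    \item If $\alpha n\geq w$, then $\alpha(u-n)\leq su$, and we take $\tau_n=u$.
    \item If $s_n\leq s$, we again take $\tau_n=u$.
    \item Otherwise $G_{s_n}(\alpha n)\leq G_s(w)<(s-\lambda)v$ by the monotonicity of $G$.
    We take any real $\tau_n\in[u,v]$ with $(s-\lambda)\tau_n\geq G_s(w)$.
\end{itemize}
Cover $E_n^+$ at scale $2^{-\tau_n}$ for each $n\leq2u$, and cover $T_u^+$ at scale $2^{-u}$.
By \eqref{e:counts},
\[
    \cC_F^{s+\eta}(u,v)\leq C'u^32^{-\eta u}+C'\sum_{n\leq2u}\tau_n^2\,2^{b_n-\eta\tau_n}.
\]
Here $\tau_n\geq u$ and $\max_{n\leq2u}b_n=o(u)$.
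So the right side tends to $0$ as $u\to\infty$, uniformly in $v$.
This proves \eqref{e:test-up}.

\proofpart{4}{The Assouad and lower dimensions of $F$.}
Let $n\to\infty$ through the integers with $s_n=q_0$, and put $t=n+b_n/\alpha$.
For large $n$ we have $f_n(t)=b_n$, so the bound on $\nu_n$ gives
\[
    \log N(E_n,t)\geq b_n-\eta_nt-2=(1-o(1))\,\alpha(t-n).
\]
Since $|E_n|\leq2^{-n}$ and $t-n\to\infty$, it follows that $\dimA F\geq\alpha$.

Finally, assume that $\dimL X>\lambda$.
Let $x\in F$ and $r\geq0$, and put $\ell=\lceil r\rceil+2$.
If $x\in K(z,k)$ for some $k\leq\ell$ and $z\in Z_k$, then $F\cap B(x,2^{-r})$ contains $K(z,k)\cap B(x,2^{-\ell})$.
Otherwise $x$ lies within $2^{-\ell}$ of $E$, and hence within $2^{1-\ell}$ of some $z\in Z_\ell$.
In that case $F\cap B(x,2^{-r})$ contains $K(z,\ell)$.
In both cases $F\cap B(x,2^{-r})$ is infinite, and \eqref{e:K} gives
\[
    N(F\cap B(x,2^{-r}),t)\geq C^{-1}2^{\lambda(t-\ell)}\qquad(t\geq\ell).
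\]
As $\ell\leq r+3$, we conclude that $F$ is perfect and $\dimL F\geq\lambda$.

Since $y$ is isolated in $E$, some neighbourhood of $y$ in $F$ is contained in the union of $\{y\}^+$ and finitely many sets $K(z,k)$.
By the estimates in Part~2, this union has upper box dimension at most $\lambda$.
Hence $\dimL F\leq\lambda$.
\end{proof}

\begin{corollary}\label{c:converse}
Let $X$ be a compact metric space with $\dimL X=\dimA X\geq\alpha$.
Every $G\in\cG(\lambda,\alpha)$ is a threshold for a compact perfect set $F\subset X$ with $\dimL F=\lambda$ and $\dimA F=\alpha$.
\end{corollary}
\begin{proof}
After passing to a subset given by Lemma~\ref{l:regular} if necessary, we may assume that $\dimL X=\dimA X=\alpha$.
By \eqref{e:chain}, Theorem~\ref{t:construct} applies, and $\dimA F\leq\dimA X=\alpha$.
\end{proof}

\subsection{Prescribing the dimensions along a family}\label{ss:family}
With Theorem~\ref{it:main} in hand, what remains is a problem about fitting monotone functions between given ones.

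\begin{proof}[Proof of Theorem~\ref{it:family}]
Suppose that $G$ exists.
By Definition~\ref{d:G}, the inequality $\varphi_i^{[s]}\leq G_s$ holds eventually if $s<\lh(i)$, and frequently if $s<\uh(i)$.
It fails frequently if $s>\lh(i)$, and eventually if $s>\uh(i)$.
Since $G_s$ is non-increasing in $s$, conditions \ref{i:mixed}--\ref{i:lower} follow.

Conversely, assume these conditions, and suppose first that $I$ is countable.
Let $(i_n,s_n)_{n\geq1}$ list the pairs consisting of an element of $I$ and a rational in $(\lambda,\alpha)$, with each pair appearing infinitely often.
Write $g_n=\varphi_{i_n}^{[s_n]}$.
This function is positive and non-decreasing, and tends to infinity.
Say that $n$ is \emph{low} if $s_n<\lh(i_n)$, \emph{middle} if $\lh(i_n)<s_n<\uh(i_n)$, and \emph{high} if $s_n>\uh(i_n)$.
If $n$ is middle, then $g_n$ is finite.

We will choose numbers $w_n\to\infty$, and define $e_n(w)=0$ for $w<w_n$ and
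\[
    e_n(w)=\begin{cases}g_n(w)&\text{if $n$ is low},\\ g_n(w_n)&\text{if $n$ is middle},\\0&\text{otherwise}\end{cases}\qquad(w\geq w_n).
\]
Thus $e_n$ is non-decreasing, and it is bounded unless $n$ is low.
Put $w_0=0$, and suppose that $w_1,\ldots,w_{n-1}$ have been chosen.
First choose $w_n'>w_{n-1}+1$ such that, if $n$ is middle,
\begin{equation}\label{e:choice1}
    e_k(w_n')<g_n(w_n')\qquad\text{for all }k<n\text{ with }s_k\geq s_n.
\end{equation}
This is possible by \ref{i:lower} applied to the low indices $k$, since the other $e_k$ are bounded.
Then choose $w_n>w_n'$ such that
\begin{equation}\label{e:choice2}
    e_n<g_k\text{ everywhere}\qquad\text{for all high }k<n\text{ with }s_k\leq s_n.
\end{equation}
For low $n$ this is possible by \ref{i:mixed}.
For middle $n$ it is possible by \ref{i:upper} and the monotonicity of the $g_k$.
In the remaining cases it is trivial.

Define $G_s(w)=\max\{e_n(w):s_n\geq s\}$.
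The maximum exists because only finitely many terms are non-zero, and $G\in\cG(\lambda,\alpha)$.
We compare $G_{s_k}$ with $g_k$.
\begin{itemize}
    \item If $k$ is low, then $g_k\leq G_{s_k}$ eventually.
    \item If $k$ is high, then $g_k>G_{s_k}$ eventually.
    Indeed, the terms $e_n$ with $n>k$ are controlled by \eqref{e:choice2}.
    Each of the finitely many other terms is either bounded or controlled by \ref{i:mixed}.
    \item If $k$ is middle, then $g_k(w_k)\leq G_{s_k}(w_k)$, while $g_k(w_k')>G_{s_k}(w_k')$ by \eqref{e:choice1}.
    Since the pair $(i_k,s_k)$ recurs, both inequalities hold frequently.
\end{itemize}
It follows that $\underline{D}_G(\varphi_i)=\lh(i)$ and $\overline{D}_G(\varphi_i)=\uh(i)$ for every $i$.

Now let the family be monotone.
Conditions \ref{i:upper} and \ref{i:lower} with $m=1$ and $\sigma_1=s$ show that $\uh$ and $\lh$ are non-decreasing.
Apply the countable case to a countable dense subset $J$ of $I$ which contains all their discontinuities and any endpoints belonging to $I$.
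The functions $i\mapsto\overline{D}_G(\varphi_i)$ and $i\mapsto\underline{D}_G(\varphi_i)$ are non-decreasing and agree with $\uh$ and $\lh$ on $J$.
They therefore agree with them on $I$.

The last assertion of the theorem follows from Theorem~\ref{it:main} and \eqref{e:chain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{it:simple}]
Take $(\lambda,\alpha)=(0,d)$ and $\lh=\uh=h$, so that \ref{i:mixed} implies \ref{i:upper} and \ref{i:lower}.
With $\delta=2^{-w}$, inequality \eqref{e:simple} reads $\varphi_{\theta'}^{[s]}(w)\leq\varphi_\theta^{[\sigma]}(w)$.
The left side is strictly increasing in $s$, and $s$ may always be increased slightly.
So the condition in Theorem~\ref{it:simple} is equivalent to \ref{i:mixed}.
The result follows from Theorems~\ref{it:main} and~\ref{it:family}, after replacing a bounded set by its closure.
\end{proof}

In the next two corollaries we assume $\alpha\leq d$ and set $\varphi_0\equiv\infty$.
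We consider functions $\lh\leq\uh$ from $[0,1]$ to $[\lambda,\alpha]$ with $\lh(0)=\uh(0)$.
Call the pair \emph{attainable} if some compact perfect $F\subset\R^d$ with $\dimL F=\lambda$ and $\dimA F=\alpha$ has $\ldim^{\varphi_\theta}F=\lh(\theta)$ and $\udim^{\varphi_\theta}F=\uh(\theta)$ for all $\theta$.

\begin{corollary}\label{c:regular}
Let $\rho\geq1$, and let $\varphi$ be a finite window function with $\varphi(cu)/\varphi(u)\to c^\rho$ as $u\to\infty$ for each $c>0$.
For the family $\varphi_\theta=\varphi/\theta$, a pair is attainable if and only if each $h\in\{\lh,\uh\}$ is non-decreasing, is continuous on $(0,1]$, and satisfies
\begin{equation}\label{e:rho}
    D^+h(\theta)\leq\frac{(h(\theta)-\lambda)(\alpha-h(\theta))}{\bigl(\alpha-h(\theta)+\rho(h(\theta)-\lambda)\bigr)\theta},\qquad0<\theta<1.
\end{equation}
\end{corollary}
\begin{proof}
The function $q(s)=(s-\lambda)/(\alpha-s)^\rho$ is an increasing homeomorphism from $[\lambda,\alpha]$ to $[0,\infty]$, and $\varphi_\theta^{[s]}(w)/\varphi(w)\to q(s)/\theta$.
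Thus \ref{i:upper} for $h=\uh$, and \ref{i:lower} for $h=\lh$, are each equivalent to
\[
    h(\theta)<\sigma\leq s<h(\theta')\quad\Longrightarrow\quad q(s)/\theta'<q(\sigma)/\theta.
\]
Here the strict inequality is obtained by increasing $s$ slightly.
This implication for $\uh$ also gives \ref{i:mixed}, since $\lh\leq\uh$.

The implication says precisely that $h$ is non-decreasing on $[0,1]$ and that $q(h(\theta))/\theta$ is non-increasing on $(0,1]$.
These two properties force continuity on $(0,1]$.
Finally, the curves $q(h)=c\theta$ with $c\in[0,\infty]$ are the solutions of the differential equation associated with \eqref{e:rho}, whose right side is locally Lipschitz in $h$.
By the comparison principle for Dini derivatives, a continuous $h$ satisfies \eqref{e:rho} if and only if $q(h(\theta))/\theta$ is non-increasing.
\end{proof}

\begin{corollary}\label{c:free}
For the family $\varphi_\theta(u)=u^{1/\theta}$, $u\geq1$, a pair is attainable if and only if $\lh$ and $\uh$ are non-decreasing.
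\end{corollary}
\begin{proof}
If $\theta<\theta'$, then $\varphi_{\theta'}^{[s]}<\varphi_\theta^{[\sigma]}$ eventually, for all $s,\sigma\in(\lambda,\alpha)$.
So \ref{i:mixed}--\ref{i:lower} reduce to monotonicity.
\end{proof}

We now show that Theorems~\ref{it:simple} and~\ref{it:family} fail for unrestricted families.
The combinatorial ingredient is the classical example of a Luzin gap in the binary tree; see \cite{Tod}.

\begin{proposition}\label{p:gap}
There are a family $(\varphi_i)_{i\in I}$ of finite window functions and a function $h\colon I\to\{\lambda,\alpha\}$ such that \ref{i:mixed}--\ref{i:lower} hold with $\lh=\uh=h$, but no compact metric space $F$ has $\dim^{\varphi_i}F=h(i)$ for all $i$.
\end{proposition}
\begin{proof}
Identify $\N$ with the set of finite binary words.
For $x\in\{0,1\}^{\N}$, let $A_x$ be the set of prefixes of $x$ which are followed in $x$ by $0$, and let $B_x$ be the set of those followed by $1$.
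For all $x$ and $y$, the set $A_x\cap B_y$ has at most one element.

Put $M_k=2^{4^k}$.
For $A\subset\N$, define $\chi_A(u)=\min\{u/M_k,M_k^3/u\}$ if $u\in[M_k,M_k^3]$ with $k\in A$, and $\chi_A(u)=1$ otherwise.
Then $\log\chi_A(u)$ is a $1$-Lipschitz function of $\log u$.
Our family consists of the window functions
\[
    \varphi_x(u)=u^2\chi_{A_x}(u)\qquad\text{and}\qquad\psi_x(u)=u^2\log(2u)\,\chi_{\N\setminus B_x}(u)\qquad(u\geq1).
\]
Let $h$ take the value $\alpha$ on each $\varphi_x$ and $\lambda$ on each $\psi_x$.
For all $x,y$ and $c>0$ we have $\varphi_x(cu)=o(\psi_y(u))$.
So \ref{i:mixed} holds, and hence so do \ref{i:upper} and \ref{i:lower}.

Suppose that $F$ attains these values.
Fix $s\in(\lambda,\alpha)$, and let $S=\{k:\cC_F^s(M_k^2,M_k^5)>1\}$.
For $k\in A_x$ we have $\varphi_x(M_k^2)=M_k^5$, so $A_x\setminus S$ is finite by \eqref{e:shift}.
For $k\in B_x$ we have $\psi_x(M_k^2)\leq M_k^5$, so $B_x\cap S$ is finite.
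Now build $x$ recursively by following a prefix with $1$ if it belongs to $S$, and with $0$ otherwise.
Then $A_x\cap S=\varnothing$ and $B_x\subset S$.
Thus $A_x$ and $B_x$ are both finite, which is impossible.
\end{proof}

\subsection{Sharpness of the hypotheses on the ambient space}\label{ss:ambient}

\begin{proof}[Proof of Theorem~\ref{it:ambient}]
In both parts, sufficiency follows from Theorems~\ref{t:necessary} and~\ref{t:construct} with $\lambda=0$.
If $G\equiv\infty$ is a threshold for $Y$, then $\dimH Y=\dimuB Y=\alpha$, which gives necessity in the second part.
The final assertion follows from the two parts and \eqref{e:chain}.
It remains to find, when $\dimqA X>\alpha$, a compact subset with no threshold in $\cG(0,\alpha)$.

Since \eqref{e:A} fails for some $\epsilon>0$, there are $x_n\in X$ and $0\leq r_n\leq t_n$ with $t_n\to\infty$ and
\[
    N(B(x_n,2^{-r_n}),t_n)\geq2^{\alpha(t_n-r_n)+\epsilon t_n}.
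\]
Passing to a subsequence, assume that $r_n/t_n\to\tau\in[0,1]$.
If $\tau=0$, then $\dimuB X>\alpha$, and $X$ itself has no such threshold.
So let $\tau>0$.
Passing to a further subsequence, assume that $r_n\geq n$ and $\dist(x_n,x)\leq2^{-n}$ for some $x\in X$.
Fix $s$ with
\begin{equation}\label{e:s-choice}
    \alpha(1-\tau)<s<\min\{\alpha,\alpha(1-\tau)+\epsilon\}.
\end{equation}
For all large $n$, the ball $B(x_n,2^{-r_n})$ contains a set $A_n$ of $\lfloor2^{st_n}\rfloor$ points with mutual distances greater than $2^{-t_n-1}$.
The set $F=\{x\}\cup\bigcup_nA_n$ is compact, and $\dimuB F\geq s$.

Let $0<\theta<\tau$ and let $u$ be large.
One set of diameter at most $2^{-u}$ covers $x$ and all $A_n$ with $n\geq u+2$.
For each remaining $n$, either $r_n\geq u+1$, so that $|A_n|\leq2^{-u}$, or $t_n\leq(1/\tau+o(1))u$.
In the latter case we cover $A_n$ by single points at scale $2^{-u/\theta}$.
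Thus, for $\sigma>s\theta/\tau$,
\[
    \cC_F^\sigma(u,u/\theta)\leq(u+3)\bigl(2^{-\sigma u}+2^{(s/\tau-\sigma/\theta+o(1))u}\bigr)\longrightarrow0,
\]
and so $\udim_\theta F\leq s\theta/\tau$.

Suppose that $F$ has a threshold in $\cG(0,\alpha)$.
Condition \ref{i:upper} of Theorem~\ref{it:family}, for the window functions $u$ and $u/\theta$, gives
\[
    \frac{s'}{\alpha-s'}<\frac{\sigma}{\theta(\alpha-\sigma)}\qquad\text{whenever }s\theta/\tau<\sigma<s'<s.
\]
Letting $s'\to s$ and $\sigma\to s\theta/\tau$, we obtain $\tau\alpha-s\theta\leq\alpha-s$.
Letting $\theta\to0$ gives $s\leq\alpha(1-\tau)$, which contradicts \eqref{e:s-choice}.
\end{proof}

The proof of necessity used only the window functions $u/\theta$ with $0\leq\theta\leq1$.
The hypotheses in Theorem~\ref{it:ambient} are therefore sharp already for the ordinary upper intermediate dimensions.

\end{document}
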